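\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Ordinal Maximin Shares with Constant Slack\\ When Agents Keep Several Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent's $\ell$-out-of-$d$ maximin share (MMS) is what she can secure by splitting the goods into $d$ bundles and keeping the worst $\ell$. Hosseini, Searns and Segal-Halevi showed that $n$ additive agents can all receive this share when $d=\floor{(\ell+\frac12)n}$, and asked whether $d=\ell n+1$ suffices. For $\ell=1$, it is now known that $d-n$ must grow with $n$, even when all maximin bundles are triples. We show that larger $\ell$ behaves differently. For every $\ell\ge2$, if the maximin bundles have at most $k$ goods each, then $d=\ell n+O(\log^2k)$ suffices, however many agents there are. For arbitrary additive valuations, $d=\ell n+1$ suffices once $\ell\ge n^{C\log\log n}$, and this value of $d$ is optimal for all $n\ge4$.
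\end{abstract}

\section{Introduction}

One way to judge an agent's bundle is to compare it with what she would get as a divider who chooses last. The $\ell$-out-of-$d$ maximin share (MMS) does this when the divider makes $d$ bundles and is left with the worst $\ell$ (Budish, 2011; Babaioff, Nisan, \& Talgam-Cohen, 2021). With $n$ agents, the natural number of bundles is $\ell n$. The resulting shares cannot always be met, so one allows some additional bundles. We call $d-\ell n$ the \emph{slack}. A smaller slack gives a stronger guarantee.

Hosseini, Searns and Segal-Halevi (2022) proved that slack $\floor{n/2}$ suffices for every $\ell$, and asked whether slack $1$ does. Later progress concerns $\ell=1$. Feige and Grinberg (2026a) reduced the slack to $O(\log^2n)$; by making $\ell$ copies of each agent, their theorem gives slack $O(\log^2(\ell n))$ in general. Farhat (2026) showed that no constant slack suffices for $\ell=1$, even if every agent's maximin partition consists of triples. His construction leaves $\ell\ge2$ undecided. This leads to two questions.
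\begin{quote}
\emph{(a) Must the slack still grow with $n$ when each agent keeps at least two bundles? (b) Does slack $1$ suffice when she keeps many?}
\end{quote}

\subsection{Our Contributions}

In \textbf{Section~\ref{sec:two}}, we prove that for every $\ell\ge2$, slack $O(\log^2k)$ suffices, where $k$ bounds the number of goods in a maximin bundle (Theorem~\ref{thm:two}). The bound depends on neither $n$ nor $\ell$. For triples, the required slack is therefore unbounded when $\ell=1$, and at most an absolute constant when $\ell\ge2$.

In \textbf{Section~\ref{sec:large}}, we drop all assumptions on the bundles. We prove that $\ell$-out-of-$(\ell n+1)$ MMS allocations exist whenever $\ell\ge n^{C\log\log n}$ (Theorem~\ref{thm:large}). Thus, for each $n$, the question of Hosseini et al.\ has a positive answer for all but finitely many $\ell$. Slack $0$ is impossible for every $\ell$ and every $n\ge4$ (Proposition~\ref{prop:zero}), so the result is tight. It also yields a polylogarithmic bound on the slack that is uniform in $\ell$ (Corollary~\ref{cor:uniform}).

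We do not prove the statement that one would most like to have, namely constant slack for all $\ell\ge2$ with no bound on $k$. Our results concern existence, and we have not optimized the constants, which are large.

\subsection{Techniques}

\paragraph{Trades.} When all agents rank the goods alike, their requests can be met if no prefix of the ranking is over-requested. Rounding the natural fractional allocation creates an error on each of about $\log n$ scales, and these errors add up. An agent with two bundles can move up in the ranking with one and down with the other, thereby carrying an error from one interval to another. We order the intervals of each scale by a majority vote, and prepare agents who can carry errors along this order. Only the smallest and largest scales remain uncorrected.

\paragraph{Special agents.} For large $\ell$, most agents can be served with almost no waste, provided that they avoid a small core of goods. A few special agents take what remains. They may undervalue it, but only if valuations differ around the core, and such differences also create gains from trade. We enlarge the core until the gains cover the losses.

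\section{Related Work}

\subsection{Maximin Share}

MMS allocations with $d=n$ need not exist (Kurokawa, Procaccia, \& Wang, 2018). For $\ell=1$, the sufficient number of bundles went from $2n-2$ (Aigner-Horev \& Segal-Halevi, 2022) to $\ceil{3n/2}$ (Hosseini \& Searns, 2021), $\floor{3n/2}$ (Hosseini et al., 2022), $4\ceil{n/3}$ (Akrami, Garg, Sharma, \& Taki, 2023), $n+O(\sqrt{n\log n})$ (Ezra \& Garbuz, 2026) and $n+O(\log^2n)$ (Feige \& Grinberg, 2026a). Five bundles suffice for four agents (Schwerdtfeger, 2026). Farhat (2026) proved a lower bound of $n+\Omega(\log^*n)$, adapting a bin-packing construction of OpenAI (2026). For triples, he also showed that $O(\log n)$ extra copies of goods restore the ordinary MMS.

On the multiplicative side, the attainable fraction of the MMS tends to $1$ as $n$ grows (Feige \& Grinberg, 2026b; Lin, Liu, Tao, Wu, \& Zhang, 2026). Those guarantees are approximate, whereas ordinal shares must be met exactly.

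\subsection{Rounding and Absorption}

Lemma~\ref{lem:round} combines the argument of Beck and Fiala (1981) with the regrouping of Karmarkar and Karp (1982) and Bohus (1990). The closest earlier work is that of Feige and Grinberg (2026a), who apply such rounding to prefix loads of maximin bundles. They also set goods aside, enlarging this set until a further step adds little. Ezra and Garbuz (2026) replace the low-valued goods of a bundle by a proportional share of all such goods, as we do in Section~\ref{sec:large}. Preparing flexible objects to correct later errors is the idea of the absorbing method (R\"odl, Ruci\'nski, \& Szemer\'edi, 2006). For median orders of tournaments, see Havet and Thomass\'e (2000).

\section{Preliminaries}

\subsection{Agents, Goods and Shares}

There are $n$ agents and a set $M=[m]$ of goods. Agent $i$ has a nonnegative additive valuation $v_i$, which we extend linearly to multisets and to fractional bundles. Her \emph{$\ell$-out-of-$d$ MMS} is the maximum, over partitions of $M$ into $d$ bundles, of the total value of the $\ell$ least valuable bundles. An allocation is an \emph{$\ell$-out-of-$d$ MMS allocation} if each agent gets at least this value. Logarithms are to base $2$ unless written $\ln$, and $a_+=\max(a,0)$.

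\subsection{Normalization}

An instance is \emph{normalized} if $v_i(1)\ge\dots\ge v_i(m)$ for all $i$, and each agent has a partition of $M$ into $d$ \emph{parts}, each worth exactly $1$ to her.

\begin{lemma}\label{lem:norm}
Suppose each agent $i$ names $d$ disjoint bundles of at most $k$ goods, and let $t_i$ be the total value of the worst $\ell$ of them. Giving each $i$ value at least $t_i$ reduces to giving each agent value at least $\ell$ in a normalized instance, in which every part has at most $k$ goods of positive value to its owner.
\end{lemma}

\begin{proof}
Add $d$ worthless dummy goods. If $t_i=0$, any bundle satisfies $i$, so let her value each dummy at $1$ and all other goods at $0$. Otherwise, scale $v_i$ so that her $\ell$-th worst named bundle is worth $1$. Set the values outside the named bundles to $0$. Lower the bundles worth more than $1$ to exactly $1$. Raise each bundle worth less than $1$ to exactly $1$ by raising one of its goods, inserting a dummy if it is empty. The total increase is $\ell-t_i$, so a set of new value at least $\ell$ has old value at least $t_i$. Put the remaining goods in arbitrary parts.

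Finally, sort each agent's values. Any allocation of the sorted instance can be converted, by a picking sequence, into an allocation of the unsorted one that is at least as good for everyone (Bouveret \& Lema\^itre, 2016).
\end{proof}

In a normalized instance, let each agent \emph{request} a multiset of goods. The \emph{load} $\Lambda(t)$ is the number of requested copies of goods in $[t]$. If $\Lambda(t)\le t$ for all $t$, sort the requested copies and serve the $j$-th with good $j$. Every agent then gets at least the value of her request.

\subsection{Rounding Tools}

\begin{lemma}[Faithful rounding; Babaioff, Ezra, \& Feige, 2022]\label{lem:faithful}
Every fractional allocation is the expectation of a random integral allocation in which each agent always gets at least her fractional value minus the largest value of a good of which she holds a positive fraction.
\end{lemma}

In particular, there is an outcome in which a designated agent loses nothing, and an outcome in which the sum of the agents' values does not decrease.

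For the second tool, consider finitely many \emph{choosers}, each with a probability vector over finitely many options. Let $\xi$ be the vector of all these probabilities. A \emph{line} is a sequence of linear forms $f_1,\dots,f_L$ in $\xi$, with \emph{scales} $0<M_1\le\dots\le M_L$. The \emph{size} of an option is the sum of $|a|/M_b$ over all forms $f_b$ of all lines, where $a$ is the option's coefficient in $f_b$.

\begin{lemma}\label{lem:round}
If every option has size at most $1/13$, then each chooser can pick one option so that the indicator vector $\xi^*$ of the picks satisfies
\[
\Big|\sum_{b\le r}f_b(\xi^*-\xi)\Big|\le(\log L+2)\,M_r
\]
for every line $f_1,\dots,f_L$ and every $r\le L$.
\end{lemma}

\begin{proof}
We change $\xi$ gradually, freezing each coordinate when it reaches $0$ or $1$. The \emph{mass} of $f_b$ is $\min(1,\sum|a|/M_b)$, where the sum is over its unfrozen coefficients. The mass of a set of forms is the sum of their masses.

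A line of mass below $1$ is released for good. A line of mass $\mu\ge1$ is cut into pieces as follows: start with single forms, and merge adjacent pieces while their combined mass is below $1$. This gives at most $2\mu+1\le3\mu$ pieces. We cut the line afresh whenever its mass falls below half of what it was at the last cut. Hence an unreleased line of current mass $\mu$ has at most $6\mu$ pieces.

Suppose $A>0$ coordinates are unfrozen. We keep the sum of the forms in each piece fixed, which takes at most $6A/13$ equations. We also keep each chooser's total fixed, which takes at most $A/2$ equations, since no chooser has exactly one unfrozen coordinate. There are fewer than $A$ equations, so we can move until another coordinate freezes.

While one cut is in force, $\sum_{b\le r}f_b$ changes only if $r$ is a non-final index of some piece. That piece has mass below $1$, so the change is at most $M_r$. A line is cut at most $\log L+1$ times, and after its release the sum changes by at most $M_r$.
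\end{proof}

\section{Constant Slack for Bundles with Few Goods}\label{sec:two}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:two}
There is an absolute constant $C$ with the following property. Let $\ell\ge2$, $k\ge2$ and $d\ge\ell n+C\log^2k$. If each agent names $d$ disjoint bundles of at most $k$ goods, then some allocation gives each agent at least the total value of her $\ell$ worst named bundles.

In particular, an $\ell$-out-of-$d$ MMS allocation exists if each agent has a maximin partition in which every bundle has at most $k$ goods that she values positively.
\end{theorem}

\subsection{Parameters and Spare Goods}

Put $N=\ell n$ and
\[
K=7k,\quad \kappa=10^4K,\quad B=\kappa^8,\quad \lambda=\log B+2,\quad \tau=\frac1{1000\lambda},\quad W=\Big\lceil\frac{2\ln(1+K)}{\tau}\Big\rceil .
\]
Then $W=O(\log^2k)$, $16\le W\le\kappa^2$ and $2/W\le\tau$. By dropping the best named bundles we may assume $d=N+4W$. Normalize the instance. Only the first $kd$ goods can have positive value, so we may assume that $m=kd$ and that every part has exactly $k$ goods.

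Set aside the first $W$ goods as \emph{spares}, and renumber the others from $1$. Each agent gives up $W$ parts, including all parts that contain a spare, and keeps $d'=N+3W$ parts.

If more than $B$ goods remain, let $H\ge1$ be the least integer such that at most $2^HB$ goods remain. Append worthless goods until there are $2^{H+1}B$ goods, which is fewer than $4kd$. In this case $d>\kappa^7$, so $d'\le2N$.

Each agent now spreads evenly over her parts all goods that they miss. She obtains a partition into $d'$ parts, each worth at least $1$ and containing at most $K$ goods. Appended goods can be deleted from any request. Because of the spares, it suffices to find requests of value at least $\ell$ such that
\begin{equation}\label{eq:goal}
\Lambda(t)\le t+W\qquad\text{for every good $t$ that was not appended.}
\end{equation}

\subsection{Creating Room in the Prefixes}

A part with many goods in some prefix can cause a large rounding error there. Discarding a few such parts creates room of the same order.

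\begin{lemma}\label{lem:room}
There are a nondecreasing function $\sigma\ge W$ and, for each agent $i$, a probability distribution $q_i$ on her parts, such that:
\begin{enumerate}
\item[(a)] $\ell\sum_i\sum_Pq_i(P)\,|P\cap[t]|\le t+W-\sigma(t)$ for all $t$;
\item[(b)] if $q_i(P)>0$, then $\|P\|:=\sum_{x\in P}1/\sigma(x)\le2\tau$;
\item[(c)] if $d'\le2N$, then at least half of the agents have $q_i(P)\ge1/(2d')$ for all but $8W$ of their parts.
\end{enumerate}
\end{lemma}

\begin{proof}
Given numbers $\delta_i(P)\in[0,1]$, let $P_i(x)$ be the part of $i$ containing $x$, and put
\[
\omega(x)=\frac{\ell}{d'}\sum_i\delta_i(P_i(x)),\qquad
\sigma(t)=W+\sum_{x\le t}\Big(\omega(x)+\frac W{d'}\Big).
\]
By Brouwer's theorem, we can choose them so that $\delta_i(P)=\min\{1,(\|P\|/\tau-1)_+\}$ for all $i$ and $P$. Let $D_i=\sum_P\delta_i(P)$ and $\Omega=(\ell/d')\sum_iD_i$.

There are at most $Kd'$ goods, and $\sigma(t)\ge W(1+t/d')$. Hence
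\[
\tau D_i\le\sum_P\|P\|=\sum_x\frac1{\sigma(x)}\le\frac{d'}W\ln(1+K),
\]
which gives $D_i\le d'/2$. Since $\delta_i(P)>0$ implies $\|P\|>\tau$, we also have
\[
\tau\Omega\le\sum_x\frac{\omega(x)}{\sigma(x)}\le\ln\Big(1+\frac{K\Omega}W\Big).
\]
If $\Omega\ge W$, the right side is at most $(\Omega/W)\ln(1+K)\le\tau\Omega/2$, a contradiction. So $\Omega<W$.

Let $q_i(P)=(1-\delta_i(P))/(d'-D_i)$. This is at most $(1-\delta_i(P))/d'+2D_i/d'^2$, so
\[
\ell\sum_iq_i(P_i(x))\le\frac{N+2\Omega}{d'}-\omega(x)\le1-\omega(x)-\frac W{d'}.
\]
Summing over $x\le t$ gives (a). Part (b) holds because $q_i(P)>0$ implies $\delta_i(P)<1$. For (c), the average of the $D_i$ is $\Omega d'/N\le2W$. So at least half of the agents have $D_i\le4W$, and each of them has $\delta_i(P)\le1/2$ for all but $8W$ parts.
\end{proof}

Suppose first that at most $B$ goods remain. Represent each agent $i$ by $\ell$ choosers with distribution $q_i$. Use one line, whose $x$-th form counts the requests for good $x$ and has scale $\sigma(x)/(4\lambda)$. Options have size at most $8\lambda\tau<1/13$. By Lemma~\ref{lem:round}, the load exceeds its expectation by at most $\sigma(t)/4$, which proves \eqref{eq:goal}.

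From now on, more than $B$ goods remain. We call the agents in (c) \emph{regular}. A good is \emph{available} to a regular agent $i$ if $q_i(P_i(x))\ge1/(2d')$ holds for that good $x$. All but $8WK\le\kappa^4/2$ goods are available to her.

\subsection{Main Idea: Trading Between Two Intervals}

For an interval $I=[a,b)$ of integers, write $|I|_i=v_i(a)-v_i(b)$. Let $J=[a',b')$ be another interval. The \emph{trade} $(I,J)$ replaces a requested copy of $b$ by $a$, and a requested copy of $a'$ by $b'$. It adds $\one_I-\one_J$ to the load. Agent $i$ loses nothing if $|I|_i\ge|J|_i$.

\begin{example}[\textbf{A trade}]
Suppose Alice values goods $4,5,9,12$ at $0.40,0.37,0.30,0.28$. If she requests $5$ and $9$, she is happy with $4$ and $12$ instead. This moves one unit of load from $[9,12)$ to $[4,5)$. No single part of hers need contain both $5$ and $9$. With $\ell\ge2$, however, she can request one part for each. $\blacksquare$
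\end{example}

Given a list of intervals, orient each pair $\{I,J\}$ so that $I$ \emph{beats} $J$ only if at least half of the regular agents have $|I|_i\ge|J|_i$. A \emph{median order} is an ordering that maximizes the number of pairs in which the earlier interval beats the later one. It has the following property.
\begin{equation}\label{eq:median}
\text{Each interval is beaten by at least half of the $r$ intervals just before it, for every $r$.}
\end{equation}
Indeed, otherwise we could improve the order by moving that interval in front of those $r$. In particular, each interval beats the next one.

\subsection{Step 1: Hubs and Links}

For $h\ge0$, let $\kappa_h=\kappa\,2^{\floor{h/10}}$. We will use
\[
\sum_h\frac1{\kappa_h}=\frac{20}\kappa,\qquad\sum_h\frac1{\kappa_h^2}\le\frac{14}{\kappa^2},\qquad\sum_{j\le h}\kappa_j^2\le14\kappa_h^2 .
\]

\paragraph{Hubs.} For $0\le h\le H$, cut the first $2^HB$ goods into consecutive \emph{$h$-blocks} of $2^hB$ goods. The $0$-blocks are called \emph{cells}. The \emph{zone} of an $h$-block consists of the $3\kappa_h^7\le2^hB$ goods that follow it. Zones of the same level are disjoint.

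Cut the zone into $\kappa_h^3$ \emph{stretches}, each made of three consecutive \emph{windows} of $w_h=\kappa_h^4$ goods. To a stretch starting at $a$, associate the interval $[a,a+2w_h)$. The \emph{chosen} stretch is the last one in a median order of these intervals. Since $\kappa_h$ is even, \eqref{eq:median} shows that at least $\kappa_h^3/2$ stretches beat it.

The \emph{hub} of the block is the first good of the middle window of the chosen stretch. This window is the \emph{hub's window}, and the hub has \emph{level} $h$. Hubs of different blocks are regarded as distinct even if they are the same good.

\paragraph{Links.} Initially, each level-$0$ hub \emph{owns} its cell and other hubs own nothing. Ownership is transferred in rounds. A round with parameter $j$ has a list of \emph{links}. A link has a source hub and a target hub, and we identify it with the half-open interval between them.

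Put the links of the round in a median order. The first $\kappa_j^3$ links (all of them, if there are fewer) are \emph{idle}. Cut the others into consecutive \emph{segments} of $\kappa_j^3$ links, the last possibly shorter. The first link of a segment is its \emph{head}. The source of each non-idle link hands all its cells to the target and retires. The rounds are as follows.
\begin{itemize}
\item \emph{Up-rounds}, with parameters $j=0,\dots,H-1$. The hub of each $j$-block is the source of a link whose target is the hub of the $(j+1)$-block containing that block.
\item \emph{Down-rounds}, with parameters $j=H,\dots,0$. Take all unretired hubs of level at least $j$, sort them by position, and pair them consecutively, possibly leaving one unpaired. Each pair is a link from the earlier hub to the later one.
\end{itemize}
We record four facts.
\begin{enumerate}
\item[(F1)] A hub always lies after all the cells that it owns.
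\item[(F2)] A hub of level $h$ is an end of at most three links of each parameter $j\le h$, and of no other links.
\item[(F3)] Each good lies in at most five links of parameter $j$. Indeed, the links of a down-round are disjoint, and a link of an up-round lies within the $2^{j+2}B$ goods starting at its target's block.
\item[(F4)] At most $B$ hubs never retire. To see this, let $s_j$ be the number of unretired hubs of level at least $j$ after down-round $j$. For $j<H$, at most $\kappa_j^3$ hubs of level $j$ survive the up-rounds. Thus $s_H=1$ and $s_j\le(s_{j+1}+\kappa_j^3)/2+1+\kappa_j^3\le s_{j+1}/2+2\kappa_j^3$. This gives $s_0\le2\sum_j2^{-j}\kappa_j^3\le6\kappa^3$.
\end{enumerate}

\subsection{Step 2: A Random Request}

Represent each agent by $\floor{\ell/2}$ \emph{doubles}, each requesting two parts, and by one \emph{single} if $\ell$ is odd. A single of agent $i$ requests a part drawn from $q_i$.

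Some doubles will perform \emph{tasks}. A task has a weight $\gamma$, two windows, a replacement rule, and two intervals $I,J$ such that $I$ beats $J$. A double is \emph{willing} if its agent $i$ is regular and $|I|_i\ge|J|_i$. There are at least $N/12$ willing doubles, and each performs the task with probability $\gamma$ divided by their number. To do so, it picks uniformly random available goods $x$ and $x'$ in the first and second window. It requests the part containing $x$ and the part containing $x'$, and then replaces $x$ and $x'$ according to the rule.

There are three kinds of tasks. In the first two, the round has parameter $j$ and $c=\kappa_j^2$. The first window belongs to the hub at the right end of $I$, and the second to the hub at the left end of $J$.
\begin{itemize}
\item \emph{Standby.} For any two consecutive links $I,J$ in a segment, there is a task of weight $3c$. Its rule moves $x$ and $x'$ up to the two hubs. The double is then able to make the trade $(I,J)$ later.
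\item \emph{Feeding.} For each head $J$, take $\kappa_j^3/2$ links $I$ that beat it, among the $\kappa_j^3$ links just before it. Each gives a task of weight $2/\kappa_j$, so the total weight is $c$. The rule moves $x$ and $x'$ up to the two hubs and then makes the trade $(I,J)$.
\item \emph{Clearing.} For each zone of level $h$, let $J=[a,a+2w_h)$ be the interval of the chosen stretch. Take $\kappa_h^3/2$ stretches whose intervals $I=[b,b+2w_h)$ beat $J$. Each gives a task of weight $400/\kappa_h$, so the total weight is $U_h:=200\kappa_h^2$. The first window is the last window of the stretch of $I$, and the second is the first window of the chosen stretch. The rule replaces $x$ by $b$, and $x'$ by $a+2w_h$.
\end{itemize}
No rule lowers the value of a willing double. For clearing, the gain is at least $|I|_i$ and the loss is at most $|J|_i$.

Each end of a link is used by tasks of total weight at most $4c$. By (F2), the window of a level-$h$ hub is used with total weight at most $12\sum_{j\le h}\kappa_j^2\le U_h$. The other windows of level $h$ are also used with total weight at most $U_h$. At least half of each window is available. Hence the probability that tasks make a given double take a given part as its first part is at most
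\[
K\sum_h\frac{12}N\cdot U_h\cdot\frac2{w_h}\le\frac{24\cdot2800\,K}{N\kappa^2}\le\frac1{2d'} .
\]
The same holds for its second part, and tasks use only parts with $q_i(P)\ge1/(2d')$. We can therefore assign the remaining probability to unmodified pairs of parts so that, before replacements, each of the two parts has distribution $q_i$. A double performs at most one task.

\begin{lemma}\label{lem:mean}
Let $\Gamma=\sum_J\kappa_{j(J)}^2\one_J$, where $J$ ranges over the heads and $j(J)$ is the parameter of $J$. The expected load $\bar\Lambda$ satisfies $\bar\Lambda(t)\le t+W-\sigma(t)+1-\Gamma(t)$.
\end{lemma}

\begin{proof}
Before replacements, Lemma~\ref{lem:room}(a) applies. Moving goods up to a level-$h$ hub adds expected load at most $U_h$, and only on the hub's window. The clearing tasks remove $U_h$ from that window, and add at most $400/\kappa_h$ on each other stretch of the zone. The trades in the feeding tasks remove $\Gamma$. They add at most $2/\kappa_j$ on each link of parameter $j$, since a link feeds at most one head. By (F3), the uncancelled additions total at most $\sum_h410/\kappa_h\le1$.
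\end{proof}

\subsection{Step 3: Rounding}

The doubles and singles are choosers, whose options are their possible requests, labelled by the task performed. We add one more chooser for each cell $b$. It picks an integer $Y_b\in\{\floor{\mu_b},\floor{\mu_b}+1\}$ with mean $\mu_b$, where $\mu_b$ is the expected load at the end of cell $b$. With $Y_0=\mu_0=0$, define
\[
e_b=(\text{number of requested copies in cell }b)-(Y_b-Y_{b-1}).
\]
This is an integer with mean $0$. For a set $\mathcal C$ of cells, let $e(\mathcal C)=\sum_{b\in\mathcal C}e_b$. Suppose a non-idle link $J$ transfers $\mathcal C$ from hub $p$ to hub $p'$. Let $z_J=e(\mathcal C)$ if $p\le p'$, and $z_J=-e(\mathcal C)$ otherwise, so that
\begin{equation}\label{eq:transfer}
e(\mathcal C)\big(\one[p\le t]-\one[p'\le t]\big)=z_J\one_J(t).
\end{equation}
We apply Lemma~\ref{lem:round} to the following lines, ignoring constant terms.
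\begin{enumerate}
\item[(L1)] For each cell: the numbers of requests for its goods $x$, with scales $\sigma(x)/(4\lambda)$.
\item[(L2)] For the hubs $p$ that never retire, in order of position: the quantities $e(\mathcal C_p)$, with scales $\sigma(p)/(4\lambda)$. Here $\mathcal C_p$ is the final set of cells owned by $p$.
\item[(L3)] For each segment of parameter $j$: the quantities $z_J$ in order, with scale $\kappa_j$.
\item[(L4)] For each standby task of parameter $j$: the number of doubles performing it, with scale $\kappa_j$.
\end{enumerate}
A request has at most $2K$ goods, and the sum of $1/\sigma$ over them is at most $4\tau+2/W\le5\tau$. By (F1), lines (L1) and (L2) contribute at most $40\lambda\tau=0.04$ to its size. Each cell is transferred at most once per round, so (L3) and (L4) contribute at most $4K\sum_j1/\kappa_j+1/\kappa<0.01$. An option for $Y_b$ can be taken to have coefficients $0$ or $\pm1$ in just two of the $e_b$, so its size is at most $8\lambda/W+80/\kappa<0.01$. Thus the lemma applies.

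Lines (L1) and (L2) have length at most $B$, by (F4). Their partial sums therefore deviate from their means by at most $\sigma/4$, evaluated at the last good or hub included. In a segment of parameter $j$, every partial sum of the $z_J$ has absolute value at most $\kappa_j(3\log\kappa_j+2)\le c$, where $c=\kappa_j^2$. Each standby task is performed by at least $3c-2\kappa_j\ge2c$ doubles.

\subsection{Step 4: Cancelling the Errors}

Let $t$ be in cell $b$. The load at the end of cell $b-1$ equals $Y_{b-1}+\sum_{b'<b}e_{b'}$. By (L1),
\[
\Lambda(t)\le\bar\Lambda(t)+\sigma(t)/4+1+\sum_{b'<b}e_{b'} .
\]
At any stage of the rounds, let $\Phi(t)$ be the sum of $e_{b'}$ over the cells whose current owner is at a position at most $t$. The hub of a cell lies within the next $B$ goods. So initially $\Phi(t)$ differs from $\sum_{b'<b}e_{b'}$ by at most $|e_{b-1}|\le\sigma(t)/4+2$ (and not at all if $b=1$). At the end, $|\Phi(t)|\le\sigma(t)/4$ by (L2). By \eqref{eq:transfer}, the initial $\Phi$ equals the final one plus $\sum_Jz_J\one_J$, summed over the non-idle links. Hence
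\begin{equation}\label{eq:before}
\Lambda(t)\le\bar\Lambda(t)+\tfrac34\sigma(t)+3+\sum_Jz_J\one_J(t).
\end{equation}

Consider a segment $J_1,\dots,J_g$ of parameter $j$, and let $c=\kappa_j^2$. For $r<g$, put
\[
F_r=c-(z_{J_1}+\dots+z_{J_r}).
\]
This is an integer between $0$ and $2c$. Let $F_r$ of the doubles on standby for $(J_r,J_{r+1})$ make that trade. No double loses value. If $g\ge2$, the coefficient of $\one_{J_r}$ in \eqref{eq:before} becomes
\begin{itemize}
\item $z_{J_1}+F_1=c$ for $r=1$;
\item $z_{J_r}+F_r-F_{r-1}=0$ for $1<r<g$;
\item $z_{J_g}-F_{g-1}=z_{J_1}+\dots+z_{J_g}-c\le0$ for $r=g$.
\end{itemize}
If $g=1$, we already have $z_{J_1}\le c$. After doing this in every segment, the last sum in \eqref{eq:before} is replaced by a function that is at most $\Gamma(t)$. Lemma~\ref{lem:mean} now gives
\[
\Lambda(t)\le t+W+4-\sigma(t)/4\le t+W .
\]
Each agent's requests are worth at least $\ell$ in total. This proves \eqref{eq:goal} and Theorem~\ref{thm:two}. \qed

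\section{The Optimal Slack for Large $\ell$}\label{sec:large}

We now allow bundles with any number of goods.

\begin{theorem}\label{thm:large}
There is an absolute constant $C$ such that, for all $n\ge4$ and $\ell\ge n^{C\log\log n}$, every instance with $n$ additive agents has an $\ell$-out-of-$(\ell n+1)$ MMS allocation.
\end{theorem}

For $n\le3$, slack $1$ suffices for every $\ell$ by Hosseini et al.\ (2022). Throughout this section, $d=\ell n+1$ and the instance is normalized. We write $\one$ for the fractional bundle containing all of every good, so $v_i(\one)=d$. The notation of Section~\ref{sec:two} is no longer in force.

\subsection{Bounding the Disagreement}

Suppose $\sum_x(v_i(x)-v_j(x))_+\ge n^2$ for some $i,j$. Give a $1/n$ fraction of each good to whichever of $i,j$ values it more. Together they get at least $d/n+n$, and each gets at most $d/n\le\ell+1$. What remains is a multiple of $\one$ worth $d-d/n$ to everyone. This is enough to bring every agent to $\ell+1$, and Lemma~\ref{lem:faithful} finishes the proof.

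Since all agents have the same total value, we may therefore assume
\begin{equation}\label{eq:close}
\sum_x|v_i(x)-v_j(x)|\le2n^2\ \text{ for all }i,j,\qquad\text{and hence}\qquad
\sum_x\big(\max_iv_i(x)-\min_iv_i(x)\big)\le2n^3 .
\end{equation}

\subsection{Blocks, Dust and Cores}

Put $k=n^{14}$, $\eta=n^{-24}$, $T=n^{26}$ and $\Theta=2n^{50}$. By adding worthless goods, assume that at least $n^3$ goods are worth at most $n^{-10}$ to all agents. The first $n^3$ of these form the \emph{last block}, and the rest are \emph{dust}. By \eqref{eq:close}, each part has at most $3n^{13}+n^3\le k$ non-dust goods.

Cut the goods before the last block into consecutive \emph{blocks}, on each of which $\sum_iv_i$ varies by at most $\eta$. Each $v_i$ then varies by at most $\eta$ on such a block, and at most $T$ blocks are needed in all. The first $\Theta$ goods of each block (all of them, if it has fewer) are \emph{reserved}.

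Let $V_i$ be agent $i$'s value for all the dust. For a part $P$ of agent $i$, let $\rho_i(P)$ be the fraction of $V_i$ that lies in $P$, with $\rho_i(P)=1/d$ if $V_i=0$. Replace the dust in $P$ by a fraction $\rho_i(P)$ of every dust good. Her parts are now fractional bundles. They are still worth $1$ each, and they sum to $\one$. A part is \emph{heavy} if $\rho_i(P)>1/\Theta$.

A \emph{core} is a set $X$ of non-dust goods that contains all reserved goods. Given $X$, agent $i$ \emph{drops} her heavy parts and her parts that meet $X$. Then, while some block has between $1$ and $\Theta$ goods outside her dropped parts, she drops the parts containing those goods. Each block triggers this at most once, so she drops at most $|X|+\Theta+T\Theta$ parts.

Let $X^+$ be the set of non-dust goods lying in a dropped part of some agent. It is a core containing $X$, and $|X^+|\le n^{O(1)}|X|$.

Given also $\varphi\in[0,\frac12]$, let $w_i(P)=1$ if $P$ is dropped, $w_i(P)=\varphi$ if $P$ is not dropped but meets $X^+$, and $w_i(P)=0$ otherwise. Put $D_i=\sum_Pw_i(P)\,P$. This vector is constant on the dust. For a non-dust good $x$,
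\begin{equation}\label{eq:profile}
D_i(x)\ \text{ is }\ \begin{cases}
1&\text{if }x\in X,\\
\varphi\text{ or }1&\text{if }x\in X^+\setminus X,\\
0\text{ or }\varphi&\text{if }x\in X^{++}\setminus X^+,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{Serving the Ordinary Agents}

We will choose a nonempty set $S$ of \emph{special} agents, and call the others \emph{ordinary}. Let $v^*$ be the additive valuation with $v^*(x)=\max_{j\in S}v_j(x)$, and define
\[
\Delta=\frac1n\sum_{i\notin S}(v^*-v_i)(D_i)+\frac{v^*(\one)-d}{4n}.
\]
The last term is nonnegative. Call a good \emph{small} if every agent values it at most $2/3$, and let $Z$ be the set of small goods.

\begin{lemma}\label{lem:serve}
Suppose $\ell\ge n^{80}|X^+|$. Let $t_j\ge\ell$, for $j\in S$, satisfy
\[
\sum_{j\in S}t_j\le|S|\ell+1+\Delta-n^{-5}.
\]
Then each ordinary agent can be given an integral bundle worth at least $\ell$, and the remaining goods can be divided fractionally so that each $j\in S$ gets at least $t_j$. Moreover, the small goods in the bundle of $j$ are worth at least $v_j(Z)/(4n)-2n^3$ to her.
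\end{lemma}

\begin{proof}
We start with a fractional allocation, and make the ordinary bundles integral in two steps.

\paragraph{Step 0: A fractional allocation.} We have $v_i(D_i)=\sum_Pw_i(P)\le2|X^+|+\Theta\le n^{-29}\ell$. Let $\beta_i=\ell/(d-v_i(D_i))$, so that $|\beta_i-1/n|\le n^{-20}$. Ordinary agent $i$ takes each part $P$ with weight $y_P=\beta_i(1-w_i(P))$. These weights sum to $\ell$, and her bundle is $u_i=\beta_i(\one-D_i)$.

What remains is $b\one+\sum_{i\notin S}\beta_iD_i$, where $b=1-\sum_{i\notin S}\beta_i$. By the choice of the $\beta_i$,
\[
bd+\sum_{i\notin S}\beta_iv_i(D_i)=|S|\ell+1 .
\]
In particular, $b>1/(2n)$. Divide $Q=\sum_{i\notin S}\beta_iD_i+\frac1{4n}\one$ by giving each good to a special agent who values it most. No agent gets more than $\ell/3$ from this. The remainder $(b-\frac1{4n})\one$ is worth the same to everyone. By \eqref{eq:close}, the total value for the special agents is
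\[
v^*(Q)+\Big(b-\frac1{4n}\Big)d\ \ge\ |S|\ell+1+\Delta-n^{-15}.
\]
So we can share out the remainder, in multiples of $\one$, to give each $j\in S$ at least $t_j+2n^{-7}$. Each special agent then holds at least $1/(2n)$ of every good. Fix any $z\in S$.

\paragraph{Step 1: Integral amounts in each block.} Fix an ordinary agent $i$, and write $u=u_i$. The vector $u$ vanishes on reserved goods. By the dropping rule, its amount $u(c)$ in a block $c$ is either $0$ or at least $\Theta/(3n)$. We will find a fractional bundle $f_i$ such that
\begin{equation}\label{eq:f}
v_i(f_i)\ge\ell,\qquad v_z(f_i)\le v_z(u)+2k\eta,\qquad f_i\le u+n^{-5}\one,
\end{equation}
and $f_i$ has an integral amount in each block. If $u$ contains only dust, take $f_i=u$.

Otherwise, consider the blocks with $u(c)>0$. Each has exactly $\Theta$ reserved goods, which we split into an \emph{upper} and a \emph{lower} half. Let $m_c$ be $i$'s value for the last reserved good of $c$. The \emph{depth} of an unreserved good $x\in c$ is $m_c-v_i(x)\ge0$. Let $u^0\le u$ consist of a total amount $k$ of the deepest goods in $u$, and let $\theta$ be the least depth in its support. Obtain $u'$ from $u$ by removing $u^0$ and spreading the amount removed from each block evenly over that block's upper reserved goods.

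Let $a_c\le m_c$ be the average value of $u'$ in block $c$, where reserved goods are counted at $m_c$. For unreserved $x\in c$, put $e(x)=\min\{\theta,\,a_c-v_i(x)\}$. Without the cap $\theta$, the sum $\sum_xu(x)e(x)$ would equal $\sum_xu^0(x)\operatorname{depth}(x)$. The cap matters only if $\operatorname{depth}(x)>\theta$. In that case $u^0(x)=u(x)$, and the cap removes at most $\operatorname{depth}(x)-\theta$. Hence, writing $e(P)$ for the sum of $e$ over the non-dust goods of an undropped part $P$,
\begin{equation}\label{eq:margin}
\sum_Py_P\,e(P)\ge k\theta,\qquad\text{while}\qquad e(P)\le k\theta\ \text{ for each }P .
\end{equation}
Let $\hat P$ be obtained from $P$ by replacing each of its goods in block $c$ by the fractional bundle $u'|_c/u(c)$. Then $v_i(\hat P)\ge1+e(P)$ and $\sum_Py_P\hat P=u'$.

We now round the weights $y_P\in[0,1]$ of the undropped parts. First move to a vertex, keeping fixed $\sum y_P$, $\sum y_Pe(P)$, the amount in each block, and the amount of dust. This preserves $\sum y_P\hat P$, and leaves at most $T+3$ fractional weights. Next, vary only these weights, keep only the first two sums fixed, and move to a vertex minimizing $v_z(\sum y_P\hat P)$. Either no fractional weight is left, or two are left and they sum to $1$.

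In the first case, let $f_i$ be the sum of the $\ell$ selected bundles $\hat P$. In the second case, the $\ell-1$ parts of weight $1$ satisfy $\sum e(P)\ge0$, by \eqref{eq:margin}. Take their bundles $\hat P$. Of the two fractional parts, take the one with smaller $v_z(\hat P)$, and replace each of its non-dust goods by one unit spread evenly over the upper reserved goods of the same block. Let $f_i$ be the sum.

In both cases $v_i(f_i)\ge\ell$, and the amounts in the blocks are integral. Passing from $u$ to $u'$ costs $z$ at most $k\eta$, and so does the last replacement. Finally, at most $T+3$ weights changed after the first vertex, and no undropped part is heavy. So $f_i-u$ is at most $3n(T+3)k/\Theta$ on an unreserved non-dust good, at most $6k/\Theta$ on a reserved good, and at most $(T+3)/\Theta$ on dust. This proves \eqref{eq:f}.

Give $f_i$ to each ordinary agent, and add $\sum_{i\notin S}(u_i-f_i)$ to the bundle of $z$. She loses at most $2nk\eta=2n^{-9}$, and still holds at least $1/(4n)$ of every good. The lower reserved goods and the last block are held by special agents only.

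\paragraph{Step 2: Integral bundles.} Keep the lower reserved goods and the last block where they are. Move to a vertex of the polytope of fractional allocations of all other goods in which the following are unchanged:
\begin{itemize}
\item the amount of each ordinary agent in each block;
\item the value of each agent, and the value of each special agent from small goods.
\end{itemize}
The second item gives at most $2n$ equations. Call a good \emph{split} if no agent holds all of it.

Consider a block with a split good. Form the bipartite multigraph of fractional holdings in this block, merging all special agents into one node. Each agent node holds an integral amount of the split goods, so no node has degree $1$, and there is a cycle. Shifting along it preserves everything except the $2n$ value equations. Since we are at a vertex, at most $2n$ blocks contain split goods. Each split good, including split dust, gives an independent direction of movement, and only $2n\cdot n+2n$ equations restrict these directions. So at most $3n^2$ goods are split.

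In each block, every ordinary agent now exchanges her share of the split goods for the same integral number of lower reserved goods. These are at least as valuable as the unreserved goods. To make sure that she also loses nothing on split upper reserved goods, we make one further adjustment: in all of Steps 1 and 2, we take as the ``lower'' half the \emph{first} $\Theta/2$ reserved goods of the block, and as the ``upper'' half the remaining ones. Step~1 used only that reserved goods are worth at least $m_c$, so it is unaffected, and the goods handed out here are then at least as valuable as every split good of the block. The former holders receive the released fractions in exchange, and lose at most $\eta$ per unit.

Each ordinary agent also exchanges her share of the split dust for goods of the last block, rounding the amount up. This takes at most $3n^2+n\le n^3$ goods. All ordinary bundles are now integral and worth at least $\ell$. A special agent has lost at most $2n^{-9}+3n^2\eta+n^{-7}\le2n^{-7}$ in Steps 1 and 2. She gave up at most $2n^3$ goods in the exchanges, which proves the last assertion.
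\end{proof}

\subsection{Choosing the Special Agents}

Let $z$ be an agent with the largest dust value $V_z$. We always take $z\in S$. As $D_i$ is constant on the dust, the dust contributes a nonnegative amount to $\Delta$, and we ignore it below. All cores used below satisfy $|X^+|\le n^{O(\log\log n)}$, so Lemma~\ref{lem:serve} applies when $C$ is large enough.

\paragraph{Case \#1: $v_i(Z)\le n^{10}$ for some $i$.} By \eqref{eq:close}, only $n^{O(1)}$ non-dust goods are small. At most $12n^3$ goods are not small but are worth at most $1/2$ to somebody. A part with two or more non-dust goods contains one worth at most $1/2$ to its owner, so there are only $n^{O(1)}$ such parts.

Let $X$ consist of the reserved goods and the non-dust goods of all these parts and of all heavy parts. Then add to $X$ every block that has at most $\Theta$ goods outside $X$. Now $|X|=n^{O(1)}$ and $X^+=X$. Take $\varphi=0$, and let $y$ maximize $v_y(X)$.
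\begin{itemize}
\item If $\sum_x(v_y(x)-v_z(x))_+\le1/2$, take $S=\{z\}$. Then $\Delta\ge-1/2$, so Lemma~\ref{lem:serve} applies with $t_z=\ell$. The only special bundle is integral.
\item Otherwise, take $S=\{y,z\}$. Every term in the first sum of $\Delta$ is nonnegative, and the last term is at least $1/(8n)$. Apply Lemma~\ref{lem:serve} with $t_y=\ell+1$ and $t_z=\ell$. Round by Lemma~\ref{lem:faithful}, so that $z$ loses nothing.
\end{itemize}

From now on, assume $v_i(Z)>n^{10}$ for all $i$. Let $X_0$ be the set of reserved goods, and $X_{g+1}=X_g^+$. For a uniformly random pair of distinct agents $i,j$ other than $z$, put
\[
h(x)=\E|v_i(x)-v_j(x)|,\qquad h_g=\sum_{x\in X_g}h(x).
\]
The sequence $h_g$ is nondecreasing and at most $2n^2$.

\paragraph{Case \#2: $h_{g+1}\le h_g+0.2$ for some $g\le5\cdot10^5$.} Take $X=X_g$, $\varphi=0$ and $S=\{y,z\}$, where $y\ne z$ is uniformly random. Bound $v^*$ from below by $v_y$. By \eqref{eq:profile} and symmetry, the goods of $X$ then contribute $0$ to $\E\Delta$, and each $x\in X^+\setminus X$ contributes at least $-h(x)/2$. So $\Delta\ge-0.1$ for some $y$. Apply Lemma~\ref{lem:serve} with $t_y=t_z=\ell+0.44$.

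Round the goods outside $Z$ by Lemma~\ref{lem:faithful}, without decreasing the sum of the two values. Each agent loses at most $1$. Each still holds a fractional bundle of small goods worth at least $n^8/2$ to her. By \eqref{eq:close}, the two agents' values for either of these bundles agree within one percent.

Unless both agents have at least $\ell+1$, the poorer one is within $1$ of $\ell$. In that case, transfer a multiple of one of the two bundles so that she has exactly $\ell$. The other agent then has at least $\ell+0.86>\ell+2/3$. Finally, round the small goods by Lemma~\ref{lem:faithful}, so that the poorer agent loses nothing. The other loses at most $2/3$.

\paragraph{Case \#3: otherwise.} Now $h_g\ge10^5$ for all $g\ge5\cdot10^5$. For such $g$, let
\[
r_g=\min\{\floor{h_g/16},\ \floor{n/2}-1\}.
\]
Since $h_g\le2n^2$, we have $r_g\ge\sqrt{h_g}/6$. If $h_{g+2}>r_gh_g/2$, then $h_{g+2}>h_g^{5/4}$. This cannot happen more than $O(\log\log n)$ times in a row. Hence there is $g=O(\log\log n)$, with $g\ge 5\cdot 10^5$, such that $h_{g+2}\le r_gh_g/2$.

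Take $X=X_g$, $r=r_g$ and $\varphi=1/r$. Let $S=R\cup\{z\}$, where $R$ is a uniformly random set of $r$ agents other than $z$. Let $v_R(x)=\max_{j\in R}v_j(x)$, and let $i$ be a uniformly random ordinary agent. We bound $\E[(v_R(x)-v_i(x))D_i(x)]$ using \eqref{eq:profile}.
\begin{itemize}
\item For $x\in X$, it is at least $h(x)/2$, because $r\ge2$.
\item For $x\in X^+\setminus X$, it is nonnegative. Indeed, condition on the set $R\cup\{i\}$, and let $\gamma$ be the difference between its two largest values for $x$. With probability $1/(r+1)$, agent $i$ is the top agent, and the product is at least $-\gamma$. Otherwise the product is at least $\varphi\gamma=\gamma/r$.
\item For $x\in X^{++}\setminus X^+$, it is at least $-\varphi\,\E(v_i(x)-v_R(x))_+\ge-h(x)/(2r)$.
\end{itemize}
At least half of the agents are ordinary, so
\[
\E\Delta\ge\frac12\Big(\frac{h_g}2-\frac{h_{g+2}}{2r}\Big)\ge\frac{h_g}8\ge r+1 .
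\]
Fix a set $R$ with $\Delta\ge r+1$. Apply Lemma~\ref{lem:serve} with $t_j=\ell+1$ for all $j\in S$, and round by Lemma~\ref{lem:faithful}. This completes the proof of Theorem~\ref{thm:large}. \qed

\begin{corollary}\label{cor:uniform}
For every $\ell\ge1$ and $n\ge4$, slack $O((\log n\cdot\log\log n)^2)$ suffices in all additive instances.
\end{corollary}

\begin{proof}
For $\ell\ge n^{C\log\log n}$, use Theorem~\ref{thm:large}. Otherwise, normalize the instance and make $\ell$ copies of each agent. Each copy has $1$-out-of-$d$ MMS equal to $1$. Feige and Grinberg (2026a) proved that $N$ additive agents always have a $1$-out-of-$d$ MMS allocation for $d=N+O(\log^2N)$. Apply this with $N=\ell n$, and merge the bundles of each agent's copies.
\end{proof}

\subsection{Limits: Slack Zero Is Impossible}

The next proposition adapts the row-and-column construction of Kurokawa et al.\ (2018).

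\begin{proposition}\label{prop:zero}
For every $\ell\ge1$ and $n\ge4$, some additive instance has no $\ell$-out-of-$\ell n$ MMS allocation.
\end{proposition}

\begin{proof}
The goods are the entries of a $d\times d$ matrix, where $d=\ell n$. Choose generic positive values $u$ subject to all row and column sums being $1$. If a set has $u$-value exactly $\ell$, then by genericity it has this value for all matrices with these sums. Its indicator therefore has the form $\alpha_a+\beta_b$ at entry $(a,b)$. As the indicator takes only two values, $\alpha$ or $\beta$ is constant. So the set is a union of $\ell$ rows or of $\ell$ columns.

Two \emph{row agents} perturb $u$ by adding $(d-1)\varepsilon$ to entry $(1,1)$ and subtracting $\varepsilon$ from the other entries of the first row. The remaining $n-2\ge2$ \emph{column agents} do the same in the first column. Every agent's share is $\ell$.

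For small $\varepsilon>0$, any bundle worth at least $\ell$ to some agent has $u$-value at least $\ell$. In an MMS allocation, all bundles thus have $u$-value exactly $\ell$. Rows meet columns, so either all bundles are unions of rows or all are unions of columns. In the latter case, a row agent who does not hold the first column gets $\ell-\ell\varepsilon$. The former case is symmetric.
\end{proof}

\section{Future Directions}

The main open problem is to remove the dependence on $k$ from Theorem~\ref{thm:two}: is there an absolute constant slack for all $\ell\ge2$ and all additive instances? Our proof loses one factor of $\log k$ because goods of different magnitudes need separate room in Lemma~\ref{lem:room}. It loses another because errors within a cell, and among the final hubs, are not traded away. Any counterexample must have maximin bundles with unboundedly many goods.

It also remains open whether slack $1$ suffices for all $\ell\ge2$, even for triples. A first step would be to lower the threshold in Theorem~\ref{thm:large} to a polynomial in $n$, or to a constant. Finally, our proofs use maximin partitions, a fixed-point theorem and median orders. Finding efficient algorithms with comparable guarantees is a natural next question.

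\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Aigner-Horev, E., \& Segal-Halevi, E. (2022). Envy-free matchings in bipartite graphs and their applications to fair division. \emph{Information Sciences}, 587, 164--187.

Akrami, H., Garg, J., Sharma, E., \& Taki, S. (2023). Improving approximation guarantees for maximin share. arXiv:2307.12916.

Babaioff, M., Ezra, T., \& Feige, U. (2022). On best-of-both-worlds fair-share allocations. In \emph{Proceedings of WINE}.

Babaioff, M., Nisan, N., \& Talgam-Cohen, I. (2021). Competitive equilibrium with indivisible goods and generic budgets. \emph{Mathematics of Operations Research}, 46(1), 382--403.

Beck, J., \& Fiala, T. (1981). ``Integer-making'' theorems. \emph{Discrete Applied Mathematics}, 3(1), 1--8.

Bohus, G. (1990). On the discrepancy of 3 permutations. \emph{Random Structures and Algorithms}, 1(2), 215--220.

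Bouveret, S., \& Lema\^itre, M. (2016). Characterizing conflicts in fair division of indivisible goods using a scale of criteria. \emph{Autonomous Agents and Multi-Agent Systems}, 30(2), 259--290.

Budish, E. (2011). The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. \emph{Journal of Political Economy}, 119(6), 1061--1103.

Ezra, T., \& Garbuz, T. (2026). Fair share allocations for almost all agents. arXiv:2609.33234.

Farhat, S. (2026). Maximin shares can require arbitrarily many extra copies. arXiv:2612.21395.

Feige, U., \& Grinberg, V. (2026a). Almost-MMS allocations with small agent redundancy. arXiv:2611.05360.

Feige, U., \& Grinberg, V. (2026b). Approximate MMS allocations for large number of agents. arXiv:2611.33051.

Havet, F., \& Thomass\'e, S. (2000). Median orders of tournaments: A tool for the second neighborhood problem and Sumner's conjecture. \emph{Journal of Graph Theory}, 35(4), 244--256.

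Hosseini, H., \& Searns, A. (2021). Guaranteeing maximin shares: Some agents left behind. In \emph{Proceedings of IJCAI}, 238--244.

Hosseini, H., Searns, A., \& Segal-Halevi, E. (2022). Ordinal maximin share approximation for goods. \emph{Journal of Artificial Intelligence Research}, 74. arXiv:2109.01925.

Karmarkar, N., \& Karp, R.~M. (1982). An efficient approximation scheme for the one-dimensional bin-packing problem. In \emph{Proceedings of FOCS}, 312--320.

Kurokawa, D., Procaccia, A.~D., \& Wang, J. (2018). Fair enough: Guaranteeing approximate maximin shares. \emph{Journal of the ACM}, 65(2), 8.

Lin, Z., Liu, S., Tao, B., Wu, X., \& Zhang, Y. (2026). $(1-\varepsilon)$-MMS allocations. arXiv:2611.33052.

OpenAI (2026). Additive hardness and unbounded configuration gaps in bin packing. Preprint, github.com/openai/math.

R\"odl, V., Ruci\'nski, A., \& Szemer\'edi, E. (2006). A Dirac-type theorem for 3-uniform hypergraphs. \emph{Combinatorics, Probability and Computing}, 15, 229--251.

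Schwerdtfeger, C. (2026). 1-out-of-5 maximin-share allocations always exist for four agents. arXiv:2607.18139.

\endgroup
\end{document}
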